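# Interacting Friedman urns without balance: convergence for two colours and a sharp threshold for three or more

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aletti and Ghiglietti proved limit theorems for networks of generalized Friedman urns under a balance assumption: the mean number of balls added does not depend on the colour drawn. We study the same model without this assumption. With two colours and finite variances, the proportions converge almost surely on every network, even for reducible replacement matrices. With more colours, the strong law holds under a connectivity condition if the mean matrix of every unbalanced urn has cross-ratios at most 9. The constant 9 is optimal. Above it, two urns with three colours can have a random limit, and larger networks can fail to converge with probability one. We also determine the fluctuations, and show that the optimal constant for the $\sqrt n$ central limit theorem is $25/9$.

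## 1. The model and previous results

There are $N$ urns, $K\ge2$ colours and a row-stochastic matrix $W=(w_{jh})$. Write $|y|=\sum_k|y_k|$. Let $\Delta\subset\mathbb R^K$ be the probability simplex and $E\subset\mathbb R^K$ the space of vectors with zero sum.

Urn $j$ has composition $Y^j_n\in(0,\infty)^K$ and proportions $Z^j_n=Y^j_n/|Y^j_n|$. Given the past $\mathcal F_n$, the urns independently draw colours $X^j_{n+1}\in\{e_1,\dots,e_K\}$ with distributions $\tilde Z^j_n$, where
$$\tilde Z^j_n=\sum_hw_{jh}Z^h_n,\qquad Y^j_{n+1}=Y^j_n+D^j_{n+1}X^j_{n+1}.$$
The nonnegative random matrices $D^j_{n+1}$ are independent of each other, of $\mathcal F_n$ and of the draws at time $n+1$. Their laws depend only on $j$. Our only standing assumption is that $H^j=\mathbb ED^j_1$ is finite and has no zero column.

Urn $j$ is *balanced* if all columns of $H^j$ have the same sum $c^j$. A *leading class* is a closed communicating class of $W$.

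**Networks.** Aletti and Ghiglietti [1] obtain a deterministic almost sure limit when all urns are balanced, the $H^j$ are irreducible and moments of order $2+\delta$ exist. Their fluctuation theorems require the column sums of $D^j_n$ to be almost surely constant.

Other network results cover Pólya-type processes [2] and balanced two-colour urns on directed graphs [13]. The recent framework of Dahiya, Kaur and Sahasrabudhe [10] allows separate sampling and reinforcement networks for two colours, and includes a central limit theorem and a law of the iterated logarithm. In all these works the drift is affine, and convergence is decided by linear algebra. Without balance the drift is nonlinear, and I know of no general convergence theorem for the model above.

**Single urns.** For $N=1$, balance is unnecessary [4, 12, 16, 17]. Zhang [16] also gives general fluctuation theorems for stochastic approximation, assuming convergence and linear stability. Cycling and multiple limits are known for urns with explicitly nonlinear sampling or reinforcement rules [8, 9]. The rules here are linear.

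**Two corrections to [1].** First, its proof uses that $1$ is a simple eigenvalue of the drift matrix of each leading class. Irreducibility of the $H^j$ does not imply this. If $W=D^1_n=D^2_n=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and the initial totals are equal, then $Z^1_{n,1}+Z^2_{n,2}$ is a nonconstant bounded martingale, so the limit is random. The corrected hypothesis is (c) in Theorem 2.

Second, its fluctuation statements omit logarithmic and oscillating factors. Zhang [16] identified this omission in the general theorem they rely on.

## 2. Results

### Two colours

Call a nonnegative invertible $2\times2$ matrix *monomial* if it is diagonal or antidiagonal. For $K=2$, call a leading class $C$ *neutral* if there are monomial matrices $M^j$, $j\in C$, such that $H^hM^h$ is proportional to $M^j$ whenever $j\in C$ and $w_{jh}>0$. Every $H^h$ in a neutral class is monomial. A network of Pólya urns is an example.

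**Theorem 1.** Let $K=2$, with $W$ and the $H^j$ arbitrary.

1. If no leading class is neutral, then $Y_n/n$ and $Z_n$ converge almost surely to deterministic limits, which depend only on $W$ and the $H^j$.
2. If the $D^j_1$ have finite second moments, then $Y_n/n$ and $Z_n$ converge almost surely in all cases.

### Any number of colours

For a positive matrix $H$ and a number $\theta\ge1$, put
$$\theta(H)=\max_{k,l,i,m}\frac{H_{ki}H_{lm}}{H_{km}H_{li}},\qquad \tau(\theta)=\frac{\sqrt\theta-1}{\sqrt\theta+1}.$$
Set $\theta(H)=\infty$ if $H$ has a zero entry. Rescaling columns does not change $\theta(H)$, so a bound on $\theta(H)$ allows arbitrarily large imbalance.

Call a set of (urn, colour) pairs *closed* if, together with $(j,k)$, it contains every $(h,i)$ with $w_{jh}H^h_{ki}>0$. Our connectivity condition is:

**(I)** Every nonempty closed set contains all $K$ pairs of some urn.

This holds if all $H^j$ are irreducible and each leading class contains an urn $h$ with $w_{hh}>0$ or $H^h>0$. Indeed, a nonempty closed set then meets every urn of some leading class, and so contains all pairs of such an $h$. In particular, (I) holds if all $H^j$ are positive.

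Put $F_H(x)=Hx/|Hx|$ and $F_j=F_{H^j}$. Define $\Psi:\Delta^N\to\Delta^N$ by
$$\Psi^j(x)=\sum_hw_{jh}F_h(x^h).$$
Let $\mathbf H=\operatorname{diag}(H^1,\dots,H^N)$, $\mathbf W=W\otimes I_K$ and $\pi(y)=(y^j/|y^j|)_j$. For a fixed point $x^*$ of $\Psi$, set
$$y^*=\mathbf Hx^*,\qquad z^*=\pi(y^*),\qquad \Pi=D\pi(y^*),\qquad A=\mathbf{HW}\Pi .$$

**Theorem 2.** Assume one of the following.

- (a) $K=2$ and (I) holds.
- (b) (I) holds, and each urn is balanced or satisfies $\theta(H^j)\le9$.
- (c) All urns are balanced, and for each leading class $C$, the eigenvalue $1$ of the block matrix $(w_{jh}H^h/c^h)_{j,h\in C}$ is simple.

Then there is a deterministic fixed point $x^*$ of $\Psi$, positive in cases (a) and (b), such that $Y_n/n\to y^*$ and $Z_n\to z^*$ almost surely. The largest real part $\bar\rho$ of an eigenvalue of $A$ satisfies $\bar\rho<1$.

If $1<\theta\le9$ and $\theta(H^j)\le\theta$ for all $j$, the spectral radius of $A$ is less than $2\tau(\theta)$.

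### Fluctuations

Different parts of a network can converge at different rates, so we treat linear statistics $BZ_n$. Let $B$ be a real matrix with $L:=B\Pi\ne0$, and let $P_\lambda$ be the spectral projections of $A$.

Let $\rho$ be the largest real part of an eigenvalue $\lambda$ with $LP_\lambda\ne0$. Let $\nu$ be the largest integer for which the matrices
$$L_\lambda=\frac{L(A-\lambda)^{\nu-1}P_\lambda}{(\nu-1)!},\qquad \operatorname{Re}\lambda=\rho,$$
are not all zero. Sums over $\lambda$ below run over eigenvalues of real part $\rho$. The Jordan decomposition gives $L_\lambda A=\lambda L_\lambda$ and
$$Lt^A=t^\rho(\log t)^{\nu-1}\Big(\sum_\lambda t^{i\operatorname{Im}\lambda}L_\lambda+o(1)\Big),\qquad t\to\infty.\tag{1}$$
Let $\Gamma$ be block diagonal with blocks
$$\Gamma^j=\sum_ix^{*j}_i\,\mathbb E\big[D^j_1e_i(D^j_1e_i)^\top\big]-y^{*j}(y^{*j})^\top .$$

**Theorem 3.** Assume the hypotheses of Theorem 2 and finite second moments. Suppose that all urns are balanced, or that $2\bar\rho-1<\max(\rho,\frac12)$. The latter condition always holds for $B=I$.

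1. If $\rho<\frac12$, then $\sqrt n\,B(Z_n-z^*)\Rightarrow\mathcal N(0,\Sigma)$, where $\Sigma=\int_1^\infty Lt^A\,\Gamma\,(Lt^A)^\top t^{-2}\,dt$.
2. If $\rho=\frac12$, then $\sqrt n(\log n)^{1/2-\nu}B(Z_n-z^*)\Rightarrow\mathcal N(0,\Sigma)$, where $\Sigma=\frac1{2\nu-1}\sum_\lambda L_\lambda\Gamma L_\lambda^*$.
3. If $\rho>\frac12$, there are random vectors $\zeta_\lambda$ such that
$$n^{1-\rho}(\log n)^{1-\nu}B(Z_n-z^*)-\sum_\lambda n^{i\operatorname{Im}\lambda}\zeta_\lambda\to0\quad\text{a.s.}$$

If $x^*$ is positive, then $\Sigma\ne0$ in part 1 provided $LA\ne0$, and $\Sigma\ne0$ in part 2. Under the same condition, in part 3, $\zeta_\lambda\ne0$ almost surely whenever $L_\lambda\ne0$.

### Sharpness

**Theorem 4.** Let $K\ge3$. The following systems exist, with $W$ positive and with deterministic positive integer replacement matrices.

1. For each $\theta>9$: two urns with $\theta(H^j)\le\theta$, such that $Z_n$ converges almost surely to a limit taking two values, each with probability $\frac12$.
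2. For each $\theta>9$: a system with $\theta(H^j)\le\theta$, such that almost surely $Z_n$ does not converge.
3. For each $\delta>0$: a system in which the column sums of each $H^j$ differ by a factor at most $1+\delta$, such that almost surely $Z_n$ does not converge.
4. For each $\theta>25/9$: two urns with $\theta(H^j)\le\min(\theta,9)$, such that $n^{1-g}(Z_n-z^*)$ has an almost surely nonzero limit for some $g>\frac12$.

Since $\tau(25/9)=\frac14$, Theorems 2–4 give two exact thresholds.

**Corollary.** Fix $K\ge3$ and $\theta\ge1$. Consider all systems with finite second moments and $\theta(H^j)\le\theta$ for every $j$. The proportions converge almost surely in all of them if and only if $\theta\le9$. They satisfy a $\sqrt n$ central limit theorem about a deterministic limit in all of them if and only if $\theta\le25/9$.

The main new results are Theorems 1, 2(a,b) and 4. Theorem 3 applies standard linearization, as in [16], to the stability proved in Theorem 2, and adds the nonvanishing statements. Even for balanced urns, Theorems 2 and 3 weaken the assumptions of [1]. We do not classify individual systems above the threshold.

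The main tools are Birkhoff's contraction theorem and a maximum principle in the metrics of Hilbert and Thompson [6]. The map $\Psi$ also occurs in deterministic migration–selection models, where global stability results for two alleles without mutation are classical; see [7].

## 3. The mean-field equation

Put $x_n=\frac1n\sum_{m=0}^{n-1}\tilde Z_m\in\Delta^N$.

**Lemma 5.** Almost surely, for all $j,k$,
$$Y^j_{n,k}=Y^j_{0,k}+(1+o(1))\,n\,(H^jx^j_n)_k,\tag{2}$$
and
$$x_{n+1}=x_n+\frac{\Psi(x_n)-x_n+\eta_n}{n+1},\qquad\eta_n\to0.\tag{3}$$
With finite second moments, $\eta_n=O(n^{-1/3})$.

*Proof.* The strong law gives $|Y^j_n|=O(n)$. Hence $\tilde Z^j_{n,i}\ge c/n$ for a random $c>0$, and $nx^j_{n,i}\to\infty$. By Lévy's extension of the Borel–Cantelli lemma [15, §12.15], the number of draws of colour $i$ at urn $j$ is asymptotic to $nx^j_{n,i}$.

Each $D^j_n$ is independent of the past and of $X_n$. So the columns added at these draws are i.i.d. with mean $H^je_i$, and the strong law gives (2). Entries with mean zero vanish almost surely.

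Equation (3) holds with $\eta_n=\tilde Z_n-\Psi(x_n)$. This tends to zero by (2), since $|H^jx|$ is bounded below on $\Delta$. With second moments, $Y_n-Y_0-n\mathbf Hx_n$ is a martingale with $L^2$-bounded increments. It is therefore almost surely $o(n^\beta)$ for every $\beta>\frac12$, which gives the last claim. ∎

If $x_n$ converges, then so do $Y_n/n$ and $Z_n$, by (2).

We use two deterministic facts about a bounded sequence satisfying (3) with a smooth map $\Psi$ [5, Proposition 4.1, Theorem 5.7, Proposition 6.4].

**(F1)** Its limit set $\Lambda$ is compact, connected and invariant for $\dot x=\Psi(x)-x$. Here *invariant* means that the solution through each point of $\Lambda$ stays in $\Lambda$ at all positive and negative times.

**(F2)** Let $\Lambda_0\subset\Lambda$ be compact and invariant. Suppose a continuous function on $\Lambda$ takes finitely many values on $\Lambda_0$ and decreases strictly along orbits outside $\Lambda_0$. Then $\Lambda=\Lambda_0$.

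Under (I), every compact invariant subset of $\Delta^N$ consists of positive vectors. Indeed, if $x^j_k=0$ at one of its points, then $\dot x^j_k=0$, so $\Psi^j_k(x)=0$. The zero coordinates of $x$ thus form a closed set. By (I), some $x^h$ would vanish, which is impossible.

Finally, $D\Psi(x^*)=\mathbf W\Pi\mathbf H$ has range in $E^N$. So the nonzero eigenvalues of $A$ are those of $D\Psi(x^*)$ on $E^N$. To prove $\bar\rho<1$, it suffices to show that this operator is nonexpansive in some norm and fixes no nonzero vector.

## 4. Proof of Theorem 2(b,c)

**Lemma 6.** Let $H$ be balanced or satisfy $\theta(H)\le9$. Put $F=F_H$, and let $x,y\in\Delta$ be positive.

1. If $\mu>1$ and $\mu^{-1}y\le x\le\mu y$, then $F(x)_k\le\mu F(y)_k$. Equality implies $x_i=\mu y_i$ whenever $H_{ki}>0$.
2. If $v\in E$ and $-x\le v\le x$, then $(DF(x)v)_k\le F(x)_k$. Equality implies $v_i=x_i$ whenever $H_{ki}>0$.

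*Proof.* For balanced $H$, the map $F$ is linear on $\Delta$ with nonnegative coefficients, and both claims are immediate.

Otherwise, let $\theta(H)\le\theta$ with $1<\theta\le9$. Hilbert's metric is
$$d(x,y)=\log\max_k\frac{x_k}{y_k}+\log\max_k\frac{y_k}{x_k}.$$
Birkhoff's theorem [6] states that $d(F(x),F(y))\le\tau(\theta)\,d(x,y)$.

In part 1, this bound is at most $2\tau(\theta)\log\mu\le\log\mu$. For distinct probability vectors, both terms defining $d$ are positive. Hence $F(x)_k<\mu F(y)_k$ for every $k$. This also holds if $F(x)=F(y)$.

For part 2, put $v'=DF(x)v$. Differentiating Birkhoff's inequality gives
$$\max_k\frac{v'_k}{F(x)_k}-\min_k\frac{v'_k}{F(x)_k}\le2\tau(\theta).$$
As $v'\in E$, it either vanishes or has entries of both signs. Therefore
$$|v'_k|<2\tau(\theta)F(x)_k\le F(x)_k.\tag{4}$$
So equality never occurs in either part. ∎

**Case (b): convergence.** Let $x^*$ be a fixed point of $\Psi$, given by Brouwer's theorem. The set $\Lambda'=\Lambda\cup\{x^*\}$ is compact and invariant, so it consists of positive vectors. Put
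$$\mu=\max\{x^j_k/y^j_k:\ x,y\in\Lambda',\ j\le N,\ k\le K\}.$$
Suppose $\mu>1$. Choose $x,y$ attaining it, and let $S=\{(j,k):x^j_k=\mu y^j_k\}$.

Along the solutions through $x$ and $y$, the function $x^j_k-\mu y^j_k$ is nonpositive at all times. For $(j,k)\in S$, its derivative at time zero therefore vanishes. This says
$$\sum_hw_{jh}\big(F_h(x^h)_k-\mu F_h(y^h)_k\big)=0 .$$
By Lemma 6(1), $S$ is closed. By (I), $x^h=\mu y^h$ for some $h$, which is impossible for probability vectors. Hence $\mu=1$ and $\Lambda=\{x^*\}$.

**Case (b): stability.** Give $E^N$ the norm $\|v\|=\max_{j,k}|v^j_k|/x^{*j}_k$. By Lemma 6(2), applied to $\pm v$, the operator $D\Psi(x^*)$ is nonexpansive.

Suppose it fixes a vector $v$ of norm one. After changing the sign of $v$ if necessary, the set $\{(j,k):v^j_k=x^{*j}_k\}$ is nonempty. It is closed by Lemma 6(2). Then $v^h=x^{*h}$ for some $h$, contradicting $v^h\in E$. Hence $\bar\rho<1$.

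If all $\theta(H^j)\le\theta$, then (4) shows that the operator norm is less than $2\tau(\theta)$. This proves the last assertion of Theorem 2.

**Case (c).** Now $\Psi$ is linear and nonexpansive for the norm $\max_j|v^j|$. Let $x^*\in\Delta^N$ be a fixed point, and let $v\in E^N$ be a fixed vector.

On each leading class, $v$ is a multiple of $x^*$ and therefore zero. If $j$ maximizes $|v^j|$, so does every $h$ with $w_{jh}>0$. The maximizers thus include a leading class, so $v=0$.

Hence $\bar\rho<1$. The linear equation $\dot x=\Psi(x)-x$ then has $\{x^*\}$ as its only nonempty compact invariant set in $\Delta^N$, and (F1) gives convergence. ∎

## 5. Two colours

Identify $\Delta$ with $[0,1]$ through the first coordinate, and put $\ell(t)=\log\frac t{1-t}$. The map $F=F_H$ is constant if $\det H=0$. Otherwise it is strictly monotone, and for $0<t<1$,
$$\frac{t(1-t)|F'(t)|}{F(t)(1-F(t))}=\frac{|\det H|\,t(1-t)}{H_{11}H_{21}t^2+(H_{11}H_{22}+H_{12}H_{21})t(1-t)+H_{12}H_{22}(1-t)^2}\le1.\tag{5}$$
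The inequality is strict unless $H$ is monomial. So a non-monomial invertible $H$ strictly decreases the distance $|\ell(s)-\ell(t)|$ between distinct points.

Monomial matrices induce exactly the *isometries* $\ell\mapsto\pm\ell+\text{constant}$. A leading class $C$ is therefore neutral if and only if there are isometries $\phi_j$ with
$$F_h\circ\phi_h=\phi_j\qquad(j\in C,\ w_{jh}>0).\tag{6}$$

### Proof of Theorem 1

Fix a sample path on which Lemma 5 holds. Draw an edge $h\to j$ when $w_{jh}>0$ and $F_h$ is nonconstant. We treat the strongly connected components of this graph in topological order.

Let $C$ be a component, and suppose convergence is known for earlier components. Then $Z^h_n$ has a limit $z^h$ for each $h\notin C$ sampled by an urn of $C$: either $h$ is earlier, or $F_h$ is constant.

If $C$ contains no edge, then $C=\{j\}$ and $\tilde Z^j_n$ converges, so $x^j_n$ does too. Otherwise, $(w_{jh})_{j,h\in C}$ is irreducible and every $F_h$, $h\in C$, is strictly monotone. Facts (F1) and (F2) apply to the limit set $\Lambda\subset[0,1]^C$ of $(x^j_n)_{j\in C}$, with the equation
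$$\dot x^j=\sum_{h\in C}w_{jh}F_h(x^h)+\sum_{h\notin C}w_{jh}z^h-x^j.\tag{7}$$
We show that $\Lambda$ is a point, and that this point is determined by (7) unless $C$ is a neutral leading class. Both parts of the theorem then follow by induction.

**Step 1: the boundary.** Let $v$ belong to a compact invariant subset of the cube, with $v^j\in\{0,1\}$ for some $j$. The derivative of that coordinate vanishes at $v$. So every term $F_h(v^h)$ or $z^h$ having positive weight in (7) equals $v^j$. For $h\in C$, strict monotonicity forces $v^h\in\{0,1\}$.

By irreducibility, $v$ is a vertex of the cube and an equilibrium. Call such a point a *corner*. One coordinate of a corner determines the others, so there are at most two corners, and two corners are opposite.

Given a corner $v$, use the coordinates $s^j=|x^j-v^j|$. After permuting its rows and columns and rescaling, $H^h$ becomes $\left(\begin{smallmatrix}a_h&0\\b_h&1\end{smallmatrix}\right)$ with $a_h>0$ and $b_h\ge0$. Equation (7) becomes
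$$\dot s=\Phi(s)-s,\qquad\Phi^j(s)=\sum_{h\in C}w_{jh}g_h(s^h),\qquad g_h(t)=\frac{a_ht}{(a_h+b_h)t+1-t}.$$
Let $r=r(v)$ be the Perron root of $J=(w_{jh}a_h)_{j,h\in C}$, and let $u$ be a positive left Perron vector.

A neutral class has a corner with $r=1$. Indeed, by (6), $(\phi_j(t))_j$ is an equilibrium for every $t\in[0,1]$. Differentiating at $t=0$ shows that $(|\phi_j'(0)|)_j$ is a positive fixed vector of $J$.

**Step 2: a corner with $r>1$ is not in $\Lambda$.** By the multiplicative estimate (2),
$$|\tilde Z^j_n-v^j|\ge(1-o(1))\,\Phi^j(s_n).$$
Put $\sigma_n=\sum_ju_js^j_n$, which is positive. As $s\to0$, we have $\sum_ju_j\Phi^j(s)=(r+o(1))\sum_ju_js^j$. Hence there are $c,\delta>0$ such that, for large $n$,
$$\sigma_n\le\delta\quad\Longrightarrow\quad\sigma_{n+1}\ge(1+c/n)\sigma_n.$$
Also $\sigma_{n+1}\ge\frac n{n+1}\sigma_n$ for every $n$. These two inequalities give $\liminf\sigma_n\ge\delta$.

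**Step 3: suppose no corner has $r\le1$.** By Steps 1 and 2, $\Lambda$ lies in the open cube. We show that any nonempty compact invariant subset $\Lambda'$ of the open cube is a point.

Suppose instead that
$$\mu=\max\{|\ell(x^j)-\ell(y^j)|:\ x,y\in\Lambda',\ j\in C\}>0,$$
and let $x,y,j$ attain the maximum. Let $Q\subset[0,1]^2$ be the closure of $\{(s,t):|\ell(s)-\ell(t)|\le\mu\}$. It is bounded by the graphs of the strictly concave function $e^\mu s/(1+(e^\mu-1)s)$ and of its inverse. So $Q$ is convex, and its tangent line at $p=(x^j,y^j)$ meets it only at $p$.

The pair of $j$th coordinates of the two solutions stays in $Q$ at all times. Its velocity at $p$ is therefore tangent to $Q$. By (7), $p$ plus this velocity is a convex combination, with weights $w_{jh}$, of the points
$$(F_h(x^h),F_h(y^h))\quad(h\in C),\qquad(z^h,z^h)\quad(h\notin C).$$
All these points lie in $Q$ by (5). Hence those with positive weight equal $p$.

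It follows that each $h$ with $w_{jh}>0$ lies in $C$, that $F_h$ is an isometry, and that $x,y,h$ also attain the maximum. By irreducibility this applies to every $j\in C$, so $C$ is a leading class.

The isometries defined by $\phi_j(\frac12)=x^j$ and $\phi_j(\ell^{-1}(\mu))=y^j$ satisfy (6). Thus $C$ is neutral and has a corner with $r=1$, a contradiction.

The union of two compact invariant sets is another one. Hence $\Lambda$ consists of the unique equilibrium in the open cube.

**Step 4: suppose some corner $v$ has $r\le1$.** Use its coordinates, and put
$$\omega(t)=\frac t{1-t},\qquad V(s)=\sum_ju_j\,\omega(s^j).$$
The function $\omega$ is strictly convex, $\omega(0)=0$, and $\omega(g_h(t))=a_ht/(b_ht+1-t)\le a_h\omega(t)$. On $[0,1)^C$ this gives
$$\dot V\le\sum_ju_j\omega(\Phi^j(s))-V\le\sum_{j,h\in C}u_jw_{jh}\,\omega(g_h(s^h))-V\le(r-1)V\le0.\tag{8}$$

Suppose $\dot V(s)=0$ with $s\ne0$. Equality in the first inequality makes $s$ an equilibrium, so $s>0$ by Step 1. Equality in the second shows that $C$ is a leading class and that $g_h(s^h)=s^j$ whenever $w_{jh}>0$. Equality in the third gives $b_h=0$ for all $h$. Consequently,
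$$(\omega(s^j))_j\text{ is a positive fixed vector of }J.\tag{9}$$
Moreover, $C$ is neutral: in (6), take $\phi_j(0)=v^j$ and $\phi_j(\frac12)=x^j$, where $x$ is the point with coordinates $s$.

*If $C$ is not neutral,* then $\dot V<0$ on $[0,1)^C\setminus\{0\}$. By Step 1, the only possible point of $\Lambda$ outside $[0,1)^C$ is the opposite corner. Apply (F2) to $V/(1+V)$, extended by $1$ where $V=\infty$, with $\Lambda_0$ the set of corners in $\Lambda$. By connectedness, $\Lambda$ is a single corner. By Step 2, this corner has $r\le1$.

There is only one such corner. Indeed, the sublevel sets of $V$ are compact in $[0,1)^C$, so strict decrease makes every solution starting in the open cube converge to $v$. The same would hold for a second corner with $r\le1$. Hence $\Lambda=\{v\}$.

*If $C$ is neutral,* we use second moments. For $M>0$, choose a smooth nondecreasing function $\chi$ that is the identity on $[0,M]$ and constant on $[M+1,\infty)$. Then $\chi\circ V$ extends smoothly to the closed cube. By (3), (8) and Taylor's formula,
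$$\chi(V(s_{n+1}))\le\chi(V(s_n))+O(n^{-4/3}).$$
So $\chi(V(s_n))$ converges. Since $M$ is arbitrary, $V(s_n)$ converges in $[0,\infty]$.

If the limit is $0$ or $\infty$, then $\Lambda$ is a single corner by Step 1. Otherwise $V$ is a positive constant on $\Lambda$, so $\dot V=0$ there. By (9) and the Perron–Frobenius theorem, the value of $V$ determines the point. ∎

### Proof of Theorem 2(a)

The (urn, colour) pairs that vanish at a corner of a neutral class form a closed set violating (I). So no class is neutral, and $x_n$ converges to a deterministic fixed point $x^*$. It is positive by (I).

Put $q(t)=t(1-t)$ and $\|v\|=\max_j|v^j|/q(x^{*j})$. If $\|v\|=1$, then (5) and the concavity of $q$ give
$$|(D\Psi(x^*)v)^j|\le\sum_hw_{jh}|F_h'(x^{*h})v^h|\le\sum_hw_{jh}\,q(F_h(x^{*h}))\le q(x^{*j}).$$
Thus $D\Psi(x^*)$ is nonexpansive.

Suppose it fixes $v$, and let $j$ attain the norm. Then equality holds throughout. For each $h$ with $w_{jh}>0$, it follows that $F_h(x^{*h})=x^{*j}$, that $F_h$ is an isometry, that $h$ attains the norm, and that $F_h'(x^{*h})v^h=v^j$.

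The urns attaining the norm therefore include a leading class. On it, let $\phi_j$ be the isometry with $\phi_j(\frac12)=x^{*j}$ whose derivative has the sign of $v^j$. These isometries satisfy (6), a contradiction. Hence $\bar\rho<1$. ∎

## 6. Proof of Theorem 3

Since $A=\mathbf{HW}\Pi$, we have $\Pi P_\lambda\ne0$ for each nonzero eigenvalue $\lambda$. So for $B=I$, either $\rho=\bar\rho<1$ or $\bar\rho\le0$. In both cases $2\bar\rho-1<\max(\rho,\frac12)$.

### Linearization

Put
$$U_n=Y_n-ny^*,\qquad d_n=U_n/n,\qquad\xi_{n+1}=Y_{n+1}-Y_n-\mathbf{HW}Z_n.$$
The $\xi_n$ are martingale differences. Their conditional covariances are bounded and converge almost surely to $\Gamma$. Moreover, $|\xi_n|$ is bounded by a constant plus the sum of all entries of the $D^j_n$. This bound is square integrable, identically distributed and independent of $\mathcal F_{n-1}$.

The error $\epsilon_n=Z_n-z^*-\Pi d_n$ satisfies the exact identities
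$$\epsilon^j_n=\Big(\frac{n|y^{*j}|}{|Y^j_n|}-1\Big)(\Pi d_n)^j,\qquad U_{n+1}=\Big(I+\frac An\Big)U_n+\xi_{n+1}+\mathbf{HW}\epsilon_n.\tag{10}$$

We need an elementary growth bound. Let $\beta>0$ exceed the real parts of the eigenvalues of a matrix $A'$. Suppose $M_n=O(n^\beta)$ and
$$u_{n+1}=(I+A'/n)u_n+M_{n+1}-M_n+o(|u_n|/n)+O(n^{\beta-1}).$$
Then $u_n=O(n^\beta)$. To see this, choose $0<\beta'<\beta''<\beta$ and an inner product with $\langle A'v,v\rangle\le\beta'\|v\|^2$. For large $n$,
$$\|u_{n+1}-M_{n+1}\|\le(1+\beta''/n)\|u_n-M_n\|+O(n^{\beta-1}),$$
and iteration proves the bound.

Apply this to (10) with $M_n=\sum_{m\le n}\xi_m$. Almost surely, $d_n=O(n^{\beta-1})$ for every $\beta>\max(\bar\rho,\frac12)$.

Put $\gamma=\max(\rho,\frac12)$. For some $\delta\in(0,\frac12)$,
$$\epsilon_n=O(n^{\gamma-1-\delta})\quad\text{a.s.}\tag{11}$$
If $2\bar\rho-1<\gamma$, this follows from $\epsilon_n=O(|d_n|^2)$. If all urns are balanced, then $|Y^j_n|-n|y^{*j}|$ is a martingale with $L^2$-bounded increments. In that case (10) and $\bar\rho<1$ give the stronger bound $\epsilon_n=O(n^{-1/2-\delta})$.

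Since $I+A/n=(1+1/n)^A+O(n^{-2})$, we obtain
$$U_n=n^AU_1+\sum_{m=2}^n(n/m)^A(\xi_m+r_m),\qquad r_m=O(m^{\gamma-1-\delta}).\tag{12}$$
Also $nB(Z_n-z^*)=LU_n+O(n^{\gamma-\delta})$.

### The three regimes

Let $\rho\le\frac12$. By (1), $\|Lt^A\|\le Ct^\rho(1+\log t)^{\nu-1}$ for $t\ge1$. So the contributions of $U_1$ and the $r_m$ to $LU_n$ are $o(\sqrt n)$ in part 1, and $O(\sqrt n(\log n)^{\nu-1})$ in part 2. Both are negligible.

After normalization, the remaining term is $\sum_mC_{n,m}\xi_m$, with deterministic coefficients satisfying $\max_m\|C_{n,m}\|\to0$ and $\sum_m\|C_{n,m}\|^2=O(1)$. The bound on $|\xi_m|$ gives the conditional Lindeberg condition. The conditional covariance differs by $o(1)$ from $\sum_mC_{n,m}\Gamma C_{n,m}^\top$.

In part 1, this is a Riemann sum converging to $\Sigma$. In part 2, by (1), it equals
$$(\log n)^{1-2\nu}\int_0^{\log n}u^{2\nu-2}\sum_{\lambda,\lambda'}e^{iu\operatorname{Im}(\lambda-\lambda')}L_\lambda\Gamma L_{\lambda'}^*\,du+o(1).$$
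The terms with $\lambda\ne\lambda'$ vanish in the limit, leaving $\Sigma$. The martingale central limit theorem [11, Corollary 3.1] proves both parts.

Now let $\rho>\frac12$. Decrease $\delta$ so that $\rho-\delta>\frac12$ and no eigenvalue has real part in $[\rho-\delta,\rho)$. Let $P$ be the spectral projection for the eigenvalues with real part at least $\rho$.

The growth bound gives $(I-P)U_n=O(n^{\rho-\delta})$. Also $\|m^{-A}P\|=O(m^{-\rho}(\log m)^{NK})$. By (12) and $L^2$ martingale convergence, $n^{-A}PU_n$ has an almost sure limit $\zeta$. Now (1) proves part 3, with
$$\zeta_\lambda=L_\lambda\zeta=\lim_n n^{1-\lambda}L_\lambda d_n.$$

### Nonvanishing

Assume $x^*>0$. We have
$$\Gamma^j\succeq H^j\big(\operatorname{diag}x^{*j}-x^{*j}(x^{*j})^\top\big)(H^j)^\top,$$
and the right side has range $H^jE$. The range of $A$ lies in $\bigoplus_jH^jE$. So for a complex row vector $l$,
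$$l\Gamma l^*=0\quad\Longrightarrow\quad lA=0.\tag{13}$$
This proves the claims for parts 1 and 2.

For part 3, we exclude an atom by a central limit theorem for the tail of the series, an idea used for single urns in [3]. Let $l$ be a nonzero row of $L_\lambda$, and put $\psi=\lim n^{1-\lambda}ld_n$. We must show $\mathbb P(\psi=0)=0$. Write
$$d_{n+1}=d_n+\frac{b(d_n)+\xi_{n+1}}{n+1},\qquad b(d)=\mathbf{HW}\pi(y^*+d)-y^*-d.$$

There is a polynomial $\varphi(d)=ld+O(|d|^2)$ such that
$$D\varphi(d_n)b(d_n)=(\lambda-1)\varphi(d_n)+O(n^{-1/2-\delta})\quad\text{a.s.}\tag{14}$$
In the balanced case, take $\varphi(d)=ld$.

Otherwise, use Poincaré's normal form argument. On homogeneous polynomials of degree $k\ge2$, consider the operator
$$p\mapsto Dp(d)(A-I)d-(\lambda-1)p(d).$$
Its eigenvalues are $\sum_{i=1}^k(\lambda_i-1)-(\lambda-1)$, where the $\lambda_i$ are eigenvalues of $A$. Their real parts are at most $2\bar\rho-1-\rho<0$, so the operator is invertible. We can therefore cancel the Taylor coefficients of $D\varphi\,b-(\lambda-1)\varphi$ successively, to any finite order. Since $d_n$ decays polynomially, (14) follows.

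In both cases $\psi_n=n^{1-\lambda}\varphi(d_n)$ tends to $\psi$. Taylor's formula and (14) give
$$\psi_{n+1}-\psi_n=(n+1)^{-\lambda}\Big[D\varphi(d_n)\xi_{n+1}+O(n^{-1/2-\delta})+O\big((1+|\xi_{n+1}|^2)/n\big)\Big].$$
Sum this from $n$ onwards and multiply by $n^{\lambda-1/2}$. The two error terms contribute $o_{\mathbb P}(1)$. Replacing $D\varphi(d_m)$ by its limit $l$ changes the result by a martingale sum whose conditional variance tends to zero. Thus
$$n^{\lambda-1/2}(\psi-\psi_n)=S_n+o_{\mathbb P}(1),\qquad S_n=n^{-1/2}\sum_{m>n}(m/n)^{-\lambda}l\xi_m.\tag{15}$$

By the martingale central limit theorem, $\operatorname{Re}S_n$ converges to a centred normal law with variance
$$\int_1^\infty\operatorname{Re}(t^{-\lambda}l)\,\Gamma\,\operatorname{Re}(t^{-\lambda}l)^\top dt.$$
This is positive by (13). For real $\lambda$, the vector $l$ is real; for nonreal $\lambda$, the argument of $t^{-\lambda}$ takes every value.

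The same convergence holds under $\mathbb P(\cdot\mid G_n)$ for any $G_n\in\mathcal F_n$ with $\liminf\mathbb P(G_n)>0$. Such conditioning preserves the martingale differences after time $n$, and it preserves convergence in probability.

Suppose $\mathbb P(\psi=0)>0$. Approximate this event in probability by events $G_n'\in\mathcal F_n$. Choose $G_n\subset G_n'$ in $\mathcal F_n$, with at least half its probability, and a sign $\kappa_n$ such that $\kappa_n\operatorname{Re}(n^{\lambda-1/2}\psi_n)\le0$ on $G_n$. By (15),
$$\mathbb P(\kappa_n\operatorname{Re}S_n<-1\mid G_n)\to0.$$
This contradicts the nondegenerate normal limit. ∎

## 7. Proof of Theorem 4

It suffices to use $K=3$ and rational matrices, which can then be scaled to integer matrices. For larger $K$, split colour 3 into $K-2$ colours: repeat the third column, and divide the third row and the initial amount equally. This preserves $\theta(H)$ and the column sums. The new colours always have equal amounts, and merging them recovers the three-colour process.

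Throughout, take $D^j_n=H^j$ and $Y^j_0=H^j\mathbf 1$.

**Lemma 7.** Suppose all $H^j$ are positive. If $D\Psi$ has an eigenvalue of real part greater than $1$ at a fixed point $x^*$, then $\mathbb P(x_n\to x^*)=0$.

*Proof.* We use Pemantle's theorem [14, Theorem 1]. Consider a stochastic approximation with smooth drift, steps of order $1/n$ and bounded martingale noise $\xi_{n+1}$. Suppose $\mathbb E[\langle\xi_{n+1},e\rangle^+\mid\mathcal F_n]\ge c>0$ for every unit vector $e$. Then it converges with probability zero to any given equilibrium whose Jacobian has an eigenvalue of positive real part.

Put $\hat x^j_n=(\mathbf 1+\sum_{m\le n}X^j_m)/(n+3)$. Then $Z^j_n=F_j(\hat x^j_n)$ exactly, and
$$\hat x_{n+1}=\hat x_n+\frac{\Psi(\hat x_n)-\hat x_n+\big(X_{n+1}-\Psi(\hat x_n)\big)}{n+4}.$$
All coordinates of $\Psi$ are bounded away from zero. So the bounded noise has uniformly positive definite conditional covariance on $E^N$, which gives the required lower bound. Pemantle's theorem applies in the affine hull of $\Delta^N$. Finally, $\hat x_n-x_n\to0$ almost surely. ∎

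### A pair of urns that amplifies a ratio

Fix rational numbers $a>1$ and $\varepsilon>0$. Define the rows $p=(a,1,\varepsilon^2)$ and $q=(1,a,\varepsilon^2)$, and the matrices
$$H_+=\begin{pmatrix}\varepsilon p\\ \varepsilon^2q\\ q\end{pmatrix},\qquad H_-=\begin{pmatrix}\varepsilon^2p\\ \varepsilon q\\ p\end{pmatrix}.$$
Both have $\theta(H_\pm)=a^2$. If $\sigma$ exchanges colours 1 and 2, then $\sigma H_+\sigma=H_-$.

For $x\in\Delta$, put $t(x)=px/qx\in[1/a,a]$. The map $S=\frac12(F_{H_+}+F_{H_-})$ has the form $S(x)=c(t(x))$, where
$$c(t)=\frac12\,\frac{(\varepsilon t,\varepsilon^2,1)^\top}{1+\varepsilon t+\varepsilon^2}+\frac12\,\frac{(\varepsilon^2,\varepsilon/t,1)^\top}{1+\varepsilon/t+\varepsilon^2},\qquad\sigma c(t)=c(1/t).$$
Direct calculation gives $t(S(x))=R(t(x))$, where
$$R(t)=\frac{f(t)}{f(1/t)},\qquad f(t)=\frac{at+2\varepsilon}{1+\varepsilon t+\varepsilon^2}+\frac{1/t+(a+1)\varepsilon}{1+\varepsilon/t+\varepsilon^2}.$$
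In particular, $R(1)=1$ and $R(1/t)=1/R(t)$. As $\varepsilon\to0$,
$$R(t)\to R_0(t)=\frac{at^2+1}{t^2+a}\quad\text{in }C^1[1/a,a],\qquad g:=R'(1)\to\frac{2(a-1)}{a+1}.\tag{16}$$
For small $\varepsilon$, the map $R$ is strictly increasing.

The point $\bar x=c(1)$ is fixed by both $S$ and $\sigma$. The derivative $T=DS(\bar x)=c'(1)\,Dt(\bar x)$ has rank one and nonzero eigenvalue $g$. Since $\sigma c'(1)=-c'(1)$, we have $\sigma T=-T$.

### Parts 1 and 4

Take two urns with matrices $H_+,H_-$ and all $w_{jh}=\frac12$. The point $(\bar x,\bar x)$ is fixed by $\Psi$. The derivative there has range in the diagonal, on which it acts as $T$. So $g$ is its only nonzero eigenvalue, and it is simple.

For part 4, choose $5/3<a<3$ with $a^2\le\theta$. By (16), $g>\frac12$ for small $\varepsilon$. Theorems 2(b) and 3 give the claim.

For part 1, choose $a>3$ with $a^2\le\theta$. Then
$$R_0(t)-t=-\frac{(t-1)\big(t^2-(a-1)t+1\big)}{t^2+a}$$
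has three simple zeros, all in $(1/a,a)$. For small $\varepsilon$, therefore, $g>1$ and $R$ has exactly three fixed points $1/t_+<1<t_+$.

The difference $x^1-x^2$ solves $\dot d=-d$. It is bounded at negative times on the limit set $\Lambda$, so it vanishes there. The common value $x$ satisfies $\dot x=S(x)-x$, and hence
$$\dot t=\frac{qS(x)}{qx}\,\big(R(t)-t\big).$$
Apply (F2) to the function $-\int_1^{t(x)}(R(s)-s)\,ds$. Together with connectedness, this shows that $t$ is constant on $\Lambda$ and is a fixed point of $R$. On $\Lambda$ the equation is then $\dot x=c(t)-x$, so $\Lambda=\{(c(t),c(t))\}$.

Thus $Z_n$ converges. Lemma 7 excludes $t=1$. Exchanging the two urns together with colours 1 and 2 preserves the law of the process and exchanges $t_+$ with $1/t_+$. Each therefore has probability $\frac12$. They give different limits for $Z^1_n$.

### Part 2

Keep $a>3$ and $g>1$. Arrange $m$ stages in a directed ring, with two urns in each stage. Both urns of a stage put weight $\frac12$ on each urn of the preceding stage. Use the matrices $H_+,H_-$ in stages $1,\dots,m-1$, and $\sigma H_+,\sigma H_-$ in stage $m$. This is the familiar design of a negative-feedback ring oscillator.

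At a fixed point of $\Psi$, the two urns of stage $i$ have a common value $x^{(i)}$, with
$$x^{(i+1)}=S(x^{(i)})\quad(i<m),\qquad x^{(1)}=\sigma S(x^{(m)}).$$
So $t=t(x^{(1)})$ solves $t=1/R^{\circ m}(t)$. The right side is decreasing, so $t=1$. The fixed point is therefore unique, with all $x^{(i)}=\bar x$.

For an eigenvalue $\lambda\ne0$ of the derivative, the two components of an eigenvector in stage $i$ have a common value $v_i$. They satisfy $\lambda v_{i+1}=Tv_i$ for $i<m$, and $\lambda v_1=-Tv_m$. The nonzero eigenvalues are thus exactly the solutions of
$$\lambda^m=-g^m.\tag{17}$$
None equals $1$. For large $m$, one of them has real part $g\cos(\pi/m)>1$.

Now perturb $W$ slightly to a positive stochastic matrix. This changes $\Psi$ slightly in $C^1$. By compactness, every new fixed point lies near the old one. By the implicit function theorem there is exactly one, and it still has an eigenvalue of real part greater than $1$.

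If $Z_n$ converged, then $x_n$ would converge to this fixed point. By Lemma 7, this has probability zero.

### Part 3

Start from the unperturbed ring. For an urn with matrix $H$, let $G$ be the diagonal matrix of its column sums. Replace the urn by a chain of $k+1$ urns with matrices
$$G^{1/k},\ \dots,\ G^{1/k},\ HG^{-1}.$$
The first urn of the chain samples as the old urn did. Each later urn samples only from its predecessor. The last urn is sampled in place of the old urn.

The matrix $HG^{-1}$ is balanced. For large $k$, chosen independently of $m$, the column sums of $G^{1/k}$ differ by a factor less than $1+\delta$.

The maps along a chain compose to $F_H$. So the fixed point is still unique and positive, and (17) becomes $\lambda^{(k+1)m}=-g^m$. Again $1$ is not an eigenvalue. For large $m$, there is an eigenvalue of real part
$$g^{1/(k+1)}\cos\frac{\pi}{(k+1)m}>1.$$
Perturb $W$ to a positive stochastic matrix and the replacement matrices to positive rational matrices, keeping the bound on column sums. The argument of part 2 shows that almost surely $Z_n$ does not converge. ∎
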